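\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Almost-Goldstone Bosons beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $U(1)$ gauge symmetry broken at separated points of a compact space leaves very light scalars in four dimensions. Their exponentially small masses have been computed classically and in the loop expansion. I prove a bound on these masses in the full quantum theory, for a lattice abelian Higgs model with an arbitrary internal space. Without monopoles and vortices, the tree plus one-loop formula is an upper bound at every gauge and quartic coupling. With dynamical monopoles and vortices, the same bound holds up to a numerical factor at weak gauge coupling, uniformly in the size and shape of the extra dimensions. There is a light scalar for each independent long cycle, closed or ending on the symmetry breaking points.
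\end{abstract}
\maketitle

Does an almost-Goldstone boson stay light when every field is quantised? Turok \cite{turok} found that if a Higgs field condenses only on thin `wires' in the extra dimensions, the gauge field cannot absorb all the phases of the condensate. The survivors are almost-Goldstone bosons (AGB's). For two wires on a circle of length $L$, he bounded the lightest mass $\mu$ in the linearised classical theory by a multiple of $e^{-mL/4}$, where $m$ is the Higgs mass between the wires. In this Letter I prove such a bound for the interacting quantum theory, in any number of extra dimensions.

The applications make the question a demanding one. Cosmic defects need $\mu\lesssim10^{-60}m_{Pl}$, and an axion tolerates an explicit mass of only about $10^{-38}m_{Pl}$ \cite{turok}. Such numbers lie far below the error of any truncated expansion in the couplings. They may also lie below the fugacity $e^{-{\rm const}/g^2}$ of monopoles and vortices, which does not decrease with $L$. Moreover, as Turok pointed out, enlarging the extra dimensions at fixed four-dimensional coupling drives the higher-dimensional theory towards strong coupling.

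The mechanism has since become a standard way to protect the axion, with the light field a brane phase \cite{ck,pv,lpr} or a Wilson line \cite{hosotani,choi}. The protection is now understood through an approximate one-form symmetry \cite{reece,craig}. Petrossian-Byrne and Villadoro \cite{pv} treat many separated branes, and Choi, Lee and Shin \cite{cls} give a systematic calculation of the tree-level and one-loop potentials on an orbifold. These results rest on classical, one-loop or worldline estimates. Rigorous work has established the Coulomb phase of $U(1)$ theory \cite{guth}, the ordering of Wilson lines around a short circle in pure gauge theory \cite{bs}, and symmetry breaking in the abelian Higgs model \cite{kk}. I know of no earlier nonperturbative bound on the mass of an AGB.

The result has the form of the Gell-Mann--Oakes--Renner relation \cite{gmor},
\[
\mu^2\lesssim \chi/f^2 .
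\]
Here $f$ is the \emph{classical} decay constant, and $\chi$ is the response of the \emph{ungauged} Higgs field to a twist between the wires. The gauge coupling drops out of $\chi$ altogether, and switching on the quartic coupling can only lower it.

I work in lattice units. The extra dimensions are a finite connected graph $X$, with $|X|$ vertices $y$, oriented edges $e=(e_-,e_+)$ and degree at most $\Delta$. Some circuits of $X$ are designated as plaquettes. The wires are a set $\Sigma$ of pairwise nonadjacent vertices $w$, and the rest of $X$ is the bulk. Spacetime is $T\times X$, with $T=(\mathbb Z/N)^4$ and $N$ even. On the wires the Higgs field has fixed modulus, and I use unitary gauge there, $\varphi=v$. In the bulk it is an unconstrained complex field. The Euclidean weight is $e^{-Q/2-S_\varphi}$, with
\begin{align}
Q&=g^{-2}\|F\|^2+\rho\|Y\|^2+\epsilon\|A\|^2, \label{Q}\\
S_\varphi&=\sum_{ss'}|\varphi_{s'}-e^{iA_{ss'}}\varphi_s|^2+\sum_{s\ {\rm in\ bulk}}\big(m^2|\varphi_s|^2+\lambda|\varphi_s|^4\big).\nonumber
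\end{align}
The gauge field $A$ is real, $F=dA+2\pi n$ on plaquettes, and $Y=A+2\pi n'$ on links inside the wires. The first sum in $S_\varphi$ runs over all other links. Norms are sums of squares, $\rho$ is the stiffness of the wires, and $\lambda\ge0$. If $\lambda>0$, then $m^2$ may have either sign.

There are two versions of the model. In the \emph{noncompact} theory $n=n'=0$, which is the London description of the wires used in \cite{turok}. In the \emph{compact} theory $n$ and $n'$ are summed over the integers. This is the Villain $U(1)$ theory, with monopoles in the bulk and vortices on the wires. The term $\epsilon\|A\|^2$ only regulates the gauge volume. I take $\epsilon\to0$ and then $N\to\infty$ along subsequences, and the results hold for every such limit.

As an illustration, let $X$ be a circle of even length $L$ with two antipodal wires, and let $m^2=2(\cosh\hat m-1)>0$. In the noncompact theory I shall obtain
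\begin{equation}
4\tanh^2\frac\mu2\;\le\;\frac{8(1+I)\,v^2\sinh\hat m}{\rho\,\sinh(\hat mL/2)},\qquad I=\frac{g^2\rho L}{8},
\label{circle}
\end{equation}
for all $g$, $\rho$, $\lambda$ and $L\ge4$. The factor $1+I$ is the one in Turok's transmission line. For $m\ll1$, $mL\gg1$ and $I\gg1$, the right side becomes $2g^2Lv^2m\,e^{-mL/2}$. His variational bound $L/\int dy\,M^{-2}$ takes exactly this value on the classical profile $M^2=2g^2|\varphi|^2$ with $\lambda=0$. So the classical estimate survives quantisation with the same exponent and the same coefficient.

To state the general result, call a walk $\gamma$ in $X$ a cycle if it is closed or has both ends on wires. Let $u$ be a function on oriented edges whose sum around every plaquette of $X$ vanishes. Its periods are the sums $u(\gamma)$ over cycles. Let $j$ be a current on $X$ whose divergence $\partial j$ vanishes off $\Sigma$, normalised by $\sum_eu_ej_e=1$. Classically the AGB is $\Theta(x)=\sum_ej_eA_e(x)$, and its decay constant is given by
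\[
f^{-2}=g^2\|j\|^2+\rho^{-1}\|\partial j\|^2 .
\]
Regard $F^e_\nu=F_{\nu e}$ and $Y^w$ as one-forms on $T$. The gauge invariant combination
\[
\Xi=\sum_ej_eF^e+\sum_w(\partial j)_wY^w
\]
equals $d\Theta$ when $n=n'=0$. I define the AGB field $\Phi$ by $\nabla^2\Phi=\nabla\cdot\Xi$, with $\nabla$ the spatial gradient. Let $G(p)$ be its exact propagator at $p=(p_0,k)$, $k\ne0$, and write $\hat p^2=\sum_\nu4\sin^2(p_\nu/2)$. Let $E(k)$ be the lowest energy of a state created by $\Phi$ with momentum $k$, and let $\mu$ be the essential infimum of $E(k)$.

Integrating out $\varphi$ gives a factor $Z(A)=e^{-W(A)}$. The polarisation of the ungauged theory is $\Pi(a)=\partial_t^2W(ta)|_{t=0}$. For a function $\alpha$ on $T$, let $\alpha u$ be the gauge field equal to $\alpha(x)u_e$ on internal links and zero on the others. Choose $\chi,\kappa\ge0$ so that, for all $\alpha$ and $N$,
\begin{equation}
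\Pi(\alpha u)\le\chi\|\alpha\|^2+\kappa\|d\alpha\|^2 ,
\label{chi}
\end{equation}
and put $K=g^{-2}\|u\|^2+\kappa$. Then the following statements hold.

(A) {\it For almost every $p$,
\begin{equation}
\frac1{\chi+K\hat p^2}\le G(p)\le\Big(\frac1{f|\hat p|}+\frac\zeta{|\hat k|}\Big)^2 .
\label{A}
\end{equation}
In the noncompact theory $\zeta=0$. In the compact theory one may take $\zeta^2=e^{-c_0/\delta}(\|j\|^2+\|\partial j\|^2)$, provided $\delta\equiv\max(g^2,1/\rho)\le\delta_0$. The positive constants $c_0$ and $\delta_0$ depend only on $\Delta$.}

(B) {\it In the noncompact theory, at all couplings,
\begin{equation}
4\tanh^2(\mu/2)\le\chi/f^2 .
\label{B1}
\end{equation}
In the compact theory, if $\delta\le\delta_0$, $\zeta^2K\le1/32$ and $\chi<f^2/8$, then
\begin{equation}
4\sinh^2(\mu/2)\le32\,\chi/f^2 .
\label{B2}
\end{equation}}

(C) {\it If $m^2>0$, the free-field values of $\chi$ and $\kappa$ satisfy (\ref{chi}) for every $\lambda\ge0$, and $\kappa\le C\|u\|^2$. If the periods of $u$ are integers, then
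\begin{equation}
\chi\le C\,|X|^2\,\|u\|_\infty^3\,e^{-\tau L_u}.
\label{C}
\end{equation}
Here $L_u$ is the length of the shortest cycle with nonzero period, $\tau>0$ is any number with $\Delta(\cosh\tau-1)<m^2$, and $C$ depends only on $\Delta,m,v,\tau$.}

The condition on $\zeta^2K$ does not limit the size of $X$. Take $u$ harmonic, meaning that $\partial u=0$ off $\Sigma$, and take $j=u/\|u\|^2$. Since $\|\partial j\|^2\le2\Delta\|j\|^2$, (A) and (C) give
\[
\zeta^2K\le(1+2\Delta)(g^{-2}+C)\,e^{-c_0/\delta}.
\]
This is below $1/32$ whenever $\rho\ge g^{-2}$ and $g$ is less than a constant depending only on $\Delta$, $m$ and $v$.

Harmonic $u$ represent the relative cohomology $H^1(X,\Sigma)$, which has a basis with integer periods. For nonempty $\Sigma$ its dimension is $b_1(X)+|\Sigma|-1$, with $b_1$ the first Betti number. The field $\Phi$ is linear in $j$, and the free $\chi$ is a positive quadratic form in $u$. So if the basis elements have large $L_u$, every nonzero combination of the fields creates light states. In this sense there are at least $\dim H^1(X,\Sigma)$ AGB's. Turok's circle has two, his transmission line mode and the Wilson loop.

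The proof of (A) begins with an inequality that removes the gauge fluctuations from the symmetry breaking. For \emph{every} background $A$,
\begin{equation}
\partial_t^2W(A+ta)\big|_{t=0}\le\Pi(a).
\label{hess}
\end{equation}
Regev and Stephens-Davidowitz \cite{rsd} proved the corresponding statement for Gaussian sums on lattices; see \cite{ahps,vel} for related results on spin models. I combine their Cauchy--Schwarz argument with Ginibre's duplication of variables \cite{ginibre}.

Write $\varphi=re^{i\vartheta}$. A link $b=ss'$ contributes $\exp[J_b\cos(d\vartheta-A)_b]$ to $Z$, where $J_b=2r_sr_{s'}$. Represent $Z(B+B')Z(B-B')$ with two copies of the field, whose angles are $\vartheta_+\pm\vartheta_-$ and whose moduli are $r,\tilde r$. The angles $\vartheta_\pm$ may be taken independent and uniform in the bulk, and they vanish on the wires. With $\xi=d\vartheta_+-B$ and $\xi'=d\vartheta_--B'$, the exponent on each link is
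\[
(J+\tilde J)\cos\xi\cos\xi'-(J-\tilde J)\sin\xi\sin\xi' .
\]
The expansion of the exponential converges absolutely, and gives
\begin{equation}
Z(B+B')Z(B-B')=\sum_{\bf m,n}(-1)^{|{\bf n}|}c_{\bf mn}\,U_{\bf mn}(B)\,U_{\bf mn}(B').
\label{dup}
\end{equation}
Here $U_{\bf mn}(B)=\int d\vartheta_+\prod_b\cos^{{\bf m}_b}\xi_b\,\sin^{{\bf n}_b}\xi_b$, and $c_{\bf mn}$ is the radial integral of $\prod_b(J_b+\tilde J_b)^{{\bf m}_b}(J_b-\tilde J_b)^{{\bf n}_b}/{\bf m}_b!\,{\bf n}_b!$.

Both $J+\tilde J$ and $J-\tilde J$ are polynomials with nonnegative coefficients in the variables $r_s\pm\tilde r_s$. At each site the integral of $(r+\tilde r)^i(r-\tilde r)^{i'}$ is nonnegative, and it vanishes for odd $i'$. Hence $c_{\bf mn}\ge0$. Exchanging the copies shows that $c_{\bf mn}=0$ for odd $|{\bf n}|$. So (\ref{dup}) is a positive semidefinite kernel in $(B,B')$. The Cauchy--Schwarz inequality at $B=(A+a)/2$, $B'=(A-a)/2$ reads
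\[
Z(A)^2Z(a)^2\le Z(A+a)\,Z(A-a)\,Z(0)^2 .
\]
Since $Z$ is even, the second order in $a$ is (\ref{hess}).

The lower bound in (\ref{A}) now follows by the integration by parts used in Mermin's inequality \cite{mermin}. Let $S=Q/2+W$, and let $\partial_a$ be the derivative in the direction $a=\alpha u$ at fixed $n,n'$. Here $\alpha$ is a real plane wave of momentum $p$. For $l=\sum_x\alpha(x)\Phi(x)$ we have
\[
\langle l\,\partial_aS\rangle=\partial_al=\|\alpha\|^2,\qquad\langle(\partial_aS)^2\rangle=\langle\partial_a^2S\rangle .
\]
The shift leaves $Y$ unchanged, and $\|da\|^2=\|u\|^2\|d\alpha\|^2$ because $u$ has no curl. By (\ref{hess}) and (\ref{chi}),
\[
\partial_a^2S\le(\chi+K\hat p^2+\epsilon\|u\|^2)\|\alpha\|^2 .
\]
Since $\langle l^2\rangle=G(p)\|\alpha\|^2$, the Cauchy--Schwarz inequality gives the lower bound as $\epsilon\to0$.

For the upper bound I need two known facts about Gaussian weights \cite{fp,rsd}, whose proofs are short. Let $Q$ be any positive definite quadratic form, restricted to $\Gamma=\mathbb R^i\times\mathbb Z^{i'}$. Let $R\ge0$ be a function of positive type, that is, a positive superposition of functions $\cos l'$ with $l'$ linear. Then, for the weight $e^{-Q/2}R$ on $\Gamma$ and any linear $l$,
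\begin{equation}
\langle e^{l}\rangle_R\le\exp\Big(\frac12\sup\frac{l^2}{Q}\Big),\qquad\langle l^2\rangle_R\le\langle l^2\rangle_{R=1},
\label{gauss}
\end{equation}
where the supremum is over the real span of $\Gamma$.

By Poisson summation, $\sum_{x\in\Gamma}e^{-Q(x-x_0)/2}R(x)$ is a positive superposition of plane waves in $x_0$. It is therefore largest at $x_0=0$, and completing the square gives the first inequality. For the second, take two copies $x,\tilde x$ with $R=1$. The variables $x\pm\tilde x$ are independent and identically distributed once their common parity in $\mathbb Z^{i'}$ is fixed. Also
\[
[\cos l(x)-\cos l(\tilde x)][\cos l'(x)-\cos l'(\tilde x)]=4\psi(x+\tilde x)\,\psi(x-\tilde x),
\]
with $\psi=\sin(l/2)\sin(l'/2)$. The covariance of $\cos l$ and $\cos l'$ is thus a sum of squares. Superposing the $l'$ gives $\langle\cos l\rangle_R\ge\langle\cos l\rangle_{R=1}$, and the second order in $l$ is the claim.

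Expanding the hopping terms shows that $Z(A)$ is of positive type, so (\ref{gauss}) applies to our model. In particular $F$ and $Y$ have exponential moments bounded uniformly in $\epsilon$ and $N$, and the subsequential limits exist. For a one-form $h$ on $T$, the Cauchy--Schwarz inequality gives $\Xi(h)^2\le f^{-2}\|h\|^2Q$. Therefore
\begin{equation}
\langle\Xi(h)^2\rangle\le f^{-2}\|h\|^2 .
\label{dom}
\end{equation}
Now $\sum_x\alpha\Phi=\Xi(h)$ with $h=\nabla(-\nabla^2)^{-1}\alpha$. Split $h=h^L+h^T$ into its longitudinal and transverse parts in four dimensions. Then $\|h^L\|=\|\alpha\|/|\hat p|$ and $\|h^T\|\le\|\alpha\|/|\hat k|$. In the noncompact theory $\Xi(h^T)=0$, and (\ref{dom}) is the upper bound in (\ref{A}). In the compact theory the upper bound follows from the triangle inequality, once we show that
\begin{equation}
\langle\Xi(h^T)^2\rangle\le\zeta^2\|h^T\|^2 .
\label{trans}
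\end{equation}

The transverse part of $\Xi$ is produced entirely by defects. Let $F^y$ be the field strength along $T$ at the vertex $y$. Define integer forms on $T$ by
\[
2\pi M^y=dF^y,\qquad 2\pi M^e=dF^e+F^{e_+}-F^{e_-},\qquad 2\pi V^w=dY^w-F^w .
\]
The first two describe monopoles and the third vortices. Denote the whole collection by $M$. It obeys the local constraints
\begin{equation}
dM^e=M^{e_+}-M^{e_-},\qquad dV^w=-M^w .
\label{con}
\end{equation}
We have $d\Xi=2\pi M_j$, where $M_j=\sum_ej_eM^e+\sum_w(\partial j)_wV^w$. The two-form $M_j$ is closed for any solution of (\ref{con}). Write $h^T=d^*\sigma$, with $\sigma$ a plane wave and $\|\sigma\|=\|h^T\|/|\hat p|$. Then $\Xi(h^T)=2\pi M_j(\sigma)$.

The defects have long-range interactions, but for an upper bound these can be discarded. By the definition of $M$, there is a constant $c_1>0$, depending only on $\Delta$, such that $\beta\|M\|^2\le Q/4$ for $\beta=c_1/\delta$. Factor the weight as
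\[
e^{-\beta\|M\|^2}\times\big[e^{-Q/2+\beta\|M\|^2}Z\big].
\]
The bracket is an integrable Gaussian times a function of positive type. By Poisson summation its Fourier transform is nonnegative. Summing it at fixed $M$ therefore gives a function of positive type on the lattice of all integer solutions of (\ref{con}), equal to zero at any solution that is not attained. By (\ref{gauss}), $\langle M_j(\sigma)^2\rangle$ is at most its value for the weight $e^{-\beta\|M\|^2}$ on that lattice.

For this weight a Peierls estimate suffices. Call two entries of $M$ adjacent if they occur in a common constraint, and decompose $M$ into connected clusters $c$ of nonzero entries. Each cluster solves (\ref{con}) separately. Its sign can be reversed freely, so different clusters do not contribute cross terms to $\langle M_j(\sigma)^2\rangle$. It can also be deleted, so it occurs with probability at most $e^{-\beta|c|}$, where $|c|=\sum_z|c_z|$ and $z$ labels the entries. The number of clusters with $|c|=i$ that contain a given entry is at most $C_1^i$, with $C_1$ depending only on $\Delta$.

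Let $j_z$ be the coefficient of the entry $z$ in $M_j$. The Fourier transform of the closed form $c_j$ satisfies
\[
|\hat c_j(p)|\le C|\hat p|\,|c|\sum_z|c_zj_z| .
\]
Indeed, if $|c|<N/4$ the cluster does not wind around $T$. A closed two-form of compact support on $\mathbb Z^4$ has $\hat c_j(0)=0$, and the diameter is at most $|c|$, which gives the bound. If $|c|\ge N/4$, then $|\hat p||c|\ge1$ and the bound is trivial. Squaring and summing over clusters, we obtain
\[
\langle M_j(\sigma)^2\rangle\le C\hat p^2\|\sigma\|^2\big(\|j\|^2+\|\partial j\|^2\big)\sum_{i\ge1}i^4C_1^ie^{-\beta i}.
\]
For small $\delta$ this is (\ref{trans}), with $c_0=c_1/2$. Finally, $\hat k^4G$ is the spectral density of the local field $\nabla\cdot\Xi$. Its two bounds are continuous in $p$, so they pass to the limit $N\to\infty$. This proves (A).

Why does (\ref{A}) force a light state? The propagator is large at zero frequency and much smaller at a low nonzero frequency, and only low-lying states can make it fall so fast. This use of sum rules goes back to Wagner \cite{wagner}. The weight (\ref{Q}) is reflection positive about time slices, and $\Phi$ depends on a single slice. The transfer matrix \cite{os} then gives, for almost every $k$,
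\begin{equation}
G(p_0,k)=\int_{-1}^1\nu_k(dz)\,\frac{(1-z)^2}{(1-z)^2+z\hat p_0^2},\qquad\nu_k\ge0 .
\label{spec}
\end{equation}
There are no atoms at $z=\pm1$, because $G$ is bounded for $k\neq0$. For $z=e^{-E}$ the kernel is $\hat E^2/(\hat E^2+\hat p_0^2)$, with $\hat E=2\sinh(E/2)$. For $z\le0$ it is at least one. By continuity, (\ref{A}) holds for all $0<p_0<\pi$. Letting $p_0\to0$, we see that the total mass of $\nu_k$ is at least $1/D$, where $D=\chi+K\hat k^2$.

If $\zeta=0$, let $p_0\to\pi$ in (\ref{spec}). The kernel is at least $\tanh^2(E(k)/2)$ on the support of $\nu_k$, while $G\le1/(4f^2)$. Hence
\[
4\tanh^2\big(E(k)/2\big)\le(\chi+K\hat k^2)/f^2 ,
\]
and $k\to0$ gives (\ref{B1}).

For general $\zeta$, take $k$ with $K\hat k^2\ge\chi$ and $D<f^2/4$, and choose $\hat p_0^2=16D/f^2$. The kernel is at least $1/2$ except on states with $\hat E^2<\hat p_0^2$. The fraction of $\nu_k$ outside these states is therefore at most
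\[
2DG\le\frac{4D}{f^2\hat p_0^2}+\frac{4\zeta^2D}{\hat k^2}\le\frac14+8\zeta^2K\le\frac12 .
\]
So states with $\hat E^2<16D/f^2$ carry at least half of the static susceptibility of $\Phi$. Since $K\ge\|u\|^2/g^2\ge f^2$ and $\chi<f^2/8$, we may let $K\hat k^2$ decrease to $\chi$. This gives (\ref{B2}) and completes (B).

It remains to estimate $\chi$. Put $B=-B'=a/2$ in (\ref{dup}), and insert $r_s^4-\tilde r_s^4$ in the radial integral. The coefficients remain nonnegative, and $U_{\bf mn}(-B)=(-1)^{|{\bf n}|}U_{\bf mn}(B)$. It follows that $\langle|\varphi_s|^4\rangle$ is no larger in the background $a$ than at zero field, an inequality of the type found in \cite{mmp}. Hence $W(a)-W(0)$ is nonincreasing in $\lambda$, and so is $\Pi$.

At $\lambda=0$ and $m^2>0$, the hopping expansion converges and gives
\[
\Pi(a)=\sum_\gamma w(\gamma)\,a(\gamma)^2 .
\]
The sum is over oriented bulk walks in $T\times X$ that are either closed and rooted, or run from wire to wire. The weight $w$ contains $(8+\deg y+m^2)^{-1}$ for each visit to a bulk site. It has a further factor $1/|\gamma|$ for closed walks, which form the one-loop term, and $v^2$ for open walks, which form the tree term.

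Suppose that the internal steps of $\gamma$ occur at $x_i\in T$ and carry the values $u_i$. Using $1-\cos(p\cdot x)\le\frac12\hat p^2|x|^2$, we find
\[
\Big|\sum_iu_ie^{ip\cdot x_i}\Big|^2\le u(\gamma)^2+\frac12\hat p^2|\gamma|^3\sum_iu_i^2 .
\]
Summing with the weight $N^{-4}w(\gamma)$ and taking the supremum over $N$, the first term defines $\chi$ and the second $\kappa$. The total weight of walks through a given link decays exponentially in their length, at least as a polynomial times $[(8+\Delta)/(8+\Delta+m^2)]^{|\gamma|}$. So $\kappa\le C\|u\|^2$.

For $\chi$, drop the factor $1/|\gamma|$ and the requirement that loops close in $T$. Summing over the steps along $T$ leaves walks in $X$ with weight $(\deg y+m^2)^{-1}$ per visit. Their total weight at fixed endpoints and fixed $u(\gamma)$ is a Dirichlet Green function of mass $m$ on the covering graph that records the running sum of $u$.

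I bound this Green function by the method of Combes and Thomas \cite{ct}. Choose $\tau'>\tau$ with $\Delta(\cosh\tau'-1)<m^2$. Conjugate the massive Laplacian by $e^{\tau'\,{\rm dist}}$, with the distance taken from one endpoint and truncated at the other. The real part of the resulting operator is at least $m^2-\Delta(\cosh\tau'-1)>0$. So the Green function is at most $Ce^{-\tau'\,{\rm dist}}$. The ends of a cycle of period $i\ne0$ lift to points at distance at least $\max(L_u,|i|/\|u\|_\infty)$. Therefore
\[
\chi\le C|X|^2e^{-\tau L_u}\sum_{i\ne0}i^2e^{-(\tau'-\tau)|i|/\|u\|_\infty},
\]
which is (\ref{C}). This completes (C).

On the circle, orient both arcs from the first wire to the second, and take $u_e=2/L$ and $j_e=1/2$. Then $f^{-2}=2(1+I)/\rho$. Only walks that cross an arc contribute to $\chi$. The Green function between the two end sites of an arc is $\sinh\hat m/\sinh(\hat mL/2)$. Two arcs and two directions give $\chi=4v^2\sinh\hat m/\sinh(\hat mL/2)$, and (\ref{B1}) becomes (\ref{circle}).

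For modes associated with the wires, the bare mass can be replaced by the exact mass of the ungauged theory, even when $m^2<0$. Suppose that $u$ has zero period on every closed walk in the bulk. After subtracting a gradient, it is supported on the edges that leave the wires. Let $\varphi_1+i\varphi_2$ denote the field at the bulk end of such a link $b$, oriented outwards. The link contributes $-2v(\varphi_1\cos a_b+\varphi_2\sin a_b)$ to the action. A global rotation of the bulk field gives the Ward identity $\langle\varphi_{1b}\rangle=2v\sum_{b'}\langle\varphi_{2b}\varphi_{2b'}\rangle$, and hence
\[
\Pi(a)=2v^2\sum_{b,b'}\langle\varphi_{2b}\varphi_{2b'}\rangle\,(a_b-a_{b'})^2 .
\]
In a ferromagnetic two-component $|\varphi|^4$ model with nonnegative sources for $\varphi_1$, the correlation $\langle\varphi_{2s}\varphi_{2s'}\rangle$ is nonnegative and is nonincreasing in the sources \cite{dunlop}. So $2\langle\varphi_{2b}\varphi_{2b'}\rangle$ is at most $P(b,b')$, the exact propagator $\langle\bar\varphi\varphi\rangle$ of the ungauged bulk at $v=0$. Up to a supremum over $N$, we may take
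\[
\chi=v^2\sum_{e,e',x}(u_e-u_{e'})^2P(0,e;x,e'),\qquad
\kappa=v^2\sum_{e,e',x}|u_eu_{e'}|\,|x|^2P(0,e;x,e').
\]
Suppose that the ungauged bulk has mass $m_*$, in the sense that, uniformly in $N$, $\sum_xP\le Ce^{-m_*\,{\rm dist}}$ and $\sum_x|x|^2P$ is bounded. Then $\chi\le Cv^2|\Sigma|^2\|u\|_\infty^2e^{-m_*L_u}$. In the noncompact theory this value can be inserted in (\ref{B1}) at every $g$. In the compact theory the condition $\zeta^2K\le1/32$ must be checked for this choice of $u$.

The same argument controls the force on the AGB, which is what matters for the strong CP problem. If $u$ has integer periods, $W(A+tu)$ has period $2\pi$ in $t$. By (\ref{hess}) its second derivative is at most $\chi N^4$. Taylor's formula with $t\to t\pm2\pi$ then gives
\[
N^{-4}\,|\partial_tW(A+tu)|\le\pi\chi
\]
in every gauge background, however rough.

How much is left open? The bounds are upper bounds, and I have not shown that they are attained in the quantum theory. The electromagnetic self-energy of the charged field may well increase the true exponent. I have shown that light states carry a finite fraction of the susceptibility, but not that they form an isolated mass shell. The lattice spacing is fixed, as is appropriate for a higher-dimensional effective theory. Charged fermions, nonabelian groups and gravity are not covered, and the proofs say nothing about the stronger suppression that Turok proposed for string theory.

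In summary, the semiclassical estimate of the AGB mass in the abelian Higgs model is a rigorous bound on the quantum theory. Gauge fluctuations and Higgs self-interactions cannot spoil it, and dilute monopoles and vortices cost at most a numerical factor. An extension to charged fermions would bring realistic axion models within reach.

\end{document}
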